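\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\Lin}{\mathrm{Lin}}

\title{A Short Proof of the Differential and Linear Bounds\\ for the Trivariate Functions $C_u$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beierle, Carlet, Leander and Perrin placed two quadratic APN permutations in dimension 9 in the family $C_u(x,y,z)=(x^3+uy^2z,\,y^3+uxz^2,\,z^3+ux^2y)$ of functions on $(\F_{2^m})^3$. They proved that, if $3$ divides $m$ and $u$ is not a 7-th power, then $C_u$ has differential uniformity at most $8$ and linearity at most $8^{1+\lfloor m/2\rfloor}$. We give a short and self-contained proof of both bounds. It rests on the observation that a single $3\times 3$ matrix, with determinant $(1+u^3)\alpha\beta\gamma$, describes both the derivative in direction $(\alpha,\beta,\gamma)$ and the component with mask $(\alpha,\beta,\gamma)$. No resultants or computer calculations are needed.
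\end{abstract}

\section{Introduction}
The differential uniformity and the linearity of an S-box measure how well it resists differential and linear cryptanalysis. Almost perfect nonlinear (APN) functions are optimal for the first of these criteria, and bijective ones are hard to find. After Beierle and Leander~\cite{BL} discovered two quadratic APN permutations in dimension 9, Beierle, Carlet, Leander and Perrin~\cite{BCLP} showed that both are EA-equivalent to instances, with $m=3$, of
\[
C_u\colon(\F_{2^m})^3\to(\F_{2^m})^3,\quad (x,y,z)\mapsto(x^3+uy^2z,\ y^3+uxz^2,\ z^3+ux^2y).
\]
Their main result on this family consists of two bounds, valid whenever $3$ divides $m$ and $u\in\F_{2^m}$ is not a 7-th power.
\begin{enumerate}
\item The differential uniformity of $C_u$ is at most $8$ (\cite[Theorem 2]{BCLP}).
\item The linearity of $C_u$ is at most $8^{1+\lfloor m/2\rfloor}$ (\cite[Theorem 3]{BCLP}).
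\end{enumerate}

Each of the two original proofs has three cases, the hardest being that of a direction or mask $(\alpha,\beta,\gamma)$ with $\alpha\beta\gamma\neq0$. For the first bound, this case is reduced to a quartic equation by successive eliminations and changes of variables. For the second, it is reduced to a pair of bivariate linearized polynomials. Their common zeros are counted with a result of Anbar, Kalayc\i{} and Meidl~\cite{AKM}, after a $20\times20$ Sylvester determinant has been evaluated by computer.

Bartoli and Timpanella~\cite{BT} proved that $C_u$ is not APN for large $m$. They also recovered the first bound from their explicit computations on the differential system~\cite[Remark 2.1]{BT}, setting apart the directions with $\alpha=u^2\beta^3/\gamma^2$ and relying on~\cite{BCLP} for those with $\alpha\beta\gamma=0$. We know of no other proof of either bound. Later work showed that $C_u$ with $u\neq0$ is not a permutation for odd $m\geq23$~\cite{BPST}, and found infinite families of APN permutations among other trivariate functions~\cite{LK,GK}.

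\subsection{Our Contribution and Results}
We prove both bounds in full by means of the matrix
\begin{equation}\label{eq:M}
M=\begin{pmatrix}\alpha&u\gamma&0\\0&\beta&u\alpha\\u\beta&0&\gamma\end{pmatrix},
\qquad \det M=(1+u^3)\alpha\beta\gamma .
\end{equation}
It holds the coefficients of $x^2,y^2,z^2$ in the derivative of $C_u$ in direction $(\alpha,\beta,\gamma)$, and it also holds the coefficients of the component with mask $(\alpha,\beta,\gamma)$. If $M$ is invertible, both bounds follow from one fact of linear algebra (Lemma~\ref{lem:count}), so the two hardest cases need no elimination at all. If $M$ is singular, the derivative is handled by one chain of equalities, and the component reduces to a component of the cube function.

The tools are classical. Lemma~\ref{lem:count} is the usual bound on the fixed points of a Frobenius-semilinear map, familiar from the work of Hasse and Witt~\cite{HW} and Lang~\cite{Lang}. Lemma~\ref{lem:sum} combines it with the standard squaring argument for quadratic functions (see~\cite{Carlet}); the equation arising there is that of the Hermitian vectors of a $q$-bic form, see Cheng~\cite[Section 2]{Cheng}. We prove both lemmas. The singular case of Theorem~\ref{thm:diff} merges and shortens the two easy cases of~\cite[Theorem 2]{BCLP}. What we add is the use of~\eqref{eq:M} for both bounds, and the reduction to the cube function.

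\section{Preliminaries}
Let $K=\F_{2^m}$ and let $\trace\colon K\to\F_2$ be the absolute trace. Recall that $\trace(c^2)=\trace(c)$, and that $\sum_{x\in K}(-1)^{\trace(cx)}$ equals $2^m$ for $c=0$ and vanishes otherwise. In matrix products, vectors are columns. For a vector or matrix $A$ and a power $q$ of $2$, we write $A^{(q)}$ for the result of raising every entry to the $q$-th power. The word \emph{affine} always refers to the structure over $\F_2$.

For $F\colon K^t\to K^t$, the \emph{differential uniformity} $D(F)$ is the largest number of solutions $v$ of an equation $F(v+\delta)+F(v)=\varepsilon$ with $\delta\neq0$. The \emph{linearity} $\Lin(F)$ is the largest absolute value of a \emph{Walsh coefficient}
\[
\widehat F(\eta,\omega)=\sum_{v\in K^t}(-1)^{\trace(\eta^\top v+\omega^\top F(v))},\qquad \omega\neq0 .
\]

We need two simple facts about the family $C_u$.
\begin{itemize}
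\item If $u$ is not a 7-th power, then $u\neq0$, and $u^3$ is not a 7-th power either, because $u=(u^3)^5/(u^2)^7$. In particular, $u^3\neq1$. Thus $M$ is invertible whenever $\alpha\beta\gamma\neq0$.
\item The function $C_u$ commutes with the rotation $(x,y,z)\mapsto(y,z,x)$, which also preserves the inner product. If $(\alpha,\beta,\gamma)\neq0$ and $\alpha\beta\gamma=0$, then some nonzero entry is cyclically followed by a zero. For such a direction or mask, we may therefore assume that $\beta\neq0$ and $\gamma=0$.
\end{itemize}

\section{Bounds on the Differential Uniformity and Linearity of $C_u$}
Both bounds come from the following lemma, used with $q=2$ and $q=4$, respectively.

\begin{lemma}\label{lem:count}
Let $A,B$ be $t\times t$ matrices over $K$ with $A$ invertible, let $q>1$ be a power of $2$, and let $\kappa=|\{c\in K\mid c^q=c\}|$. Then $Av^{(q)}=Bv$ has at most $\kappa^t$ solutions $v\in K^t$.
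\end{lemma}
\begin{proof}
Choose solutions $v_1,\dots,v_r$, with $r\leq t$, that form a basis of the $K$-span of all solutions. If $v=\sum_ic_iv_i$ is any solution, then
\[
A\sum_ic_i^q\,v_i^{(q)}=Av^{(q)}=Bv=\sum_ic_iBv_i=A\sum_ic_i\,v_i^{(q)} .
\]
We can cancel $A$, and the $v_i^{(q)}$ are linearly independent since $c\mapsto c^q$ is an automorphism of $K$. Hence $c_i^q=c_i$ for all $i$, which leaves at most $\kappa^r$ choices for $v$.
\end{proof}

\subsection{On the Differential Uniformity of $C_u$}

\begin{theorem}\label{thm:diff}
If $m$ is a multiple of $3$ and $u\in\F_{2^m}$ is not a 7-th power, then $D(C_u)\leq8$.
\end{theorem}
\begin{proof}
Fix $\delta=(\alpha,\beta,\gamma)\neq0$. The map $v\mapsto C_u(v+\delta)+C_u(v)$ is affine, so it suffices to bound the size of the kernel of its linear part. This kernel consists of the solutions $v=(x,y,z)$ of
\begin{equation}\label{eq:diff}
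\left\{\begin{aligned}
\alpha x^2+u\gamma y^2&=\alpha^2x+u\beta^2z\\
\beta y^2+u\alpha z^2&=\beta^2y+u\gamma^2x\\
u\beta x^2+\gamma z^2&=\gamma^2z+u\alpha^2y .
\end{aligned}\right.
\end{equation}

\paragraph{Case $\alpha\beta\gamma\neq0$.}
The left-hand side is $Mv^{(2)}$ with $M$ invertible, and the right-hand side is $K$-linear in $v$. By Lemma~\ref{lem:count}, there are at most $2^3$ solutions.

\paragraph{Case $\beta\neq0$, $\gamma=0$.}
The third equation becomes $\beta x^2=\alpha^2y$. Using the first, third and second equations in turn, we get
\[
u^2\beta^7z^2=\beta^3(\alpha^2x^4+\alpha^4x^2)=\alpha^6(\beta y^2+\beta^2y)=u\alpha^7z^2 .
\]
Since $u\neq0$ and $u\neq(\alpha/\beta)^7$, this forces $z=0$. The second equation then gives $y\in\{0,\beta\}$, and the third determines $x$. There are at most $2$ solutions.
\end{proof}

\begin{remark}
As noted in~\cite{BCLP}, the condition on $u$ is also necessary. This can be read off System~\eqref{eq:diff}. For $u=0$ and $\delta=(1,0,0)$, there are $2^{2m+1}$ solutions. For $u=\alpha^7\neq0$ and $\delta=(\alpha,1,0)$, there are the $2^m$ solutions $(\alpha s,\,s^2,\,\alpha^{-4}(s^2+s))$ with $s\in K$, which suffices if $m>3$. Only $m=3$, $u=1$ remains. There, $\delta=(1,1,1)$ has the $32$ solutions $(y+s^2,\,y,\,y+s)$ with $y,s\in\F_8$ and $s^4+s^2+s=0$.
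\end{remark}

\subsection{On the Linearity of $C_u$}
We first turn Lemma~\ref{lem:count} into a bound on exponential sums.

\begin{lemma}\label{lem:sum}
Let $f(v)=\trace\big((v^{(2)})^\top Av\big)+\ell(v)$, where $A$ is an invertible $t\times t$ matrix over $K$ and $\ell\colon K^t\to\F_2$ is affine. Then $S=\sum_{v\in K^t}(-1)^{f(v)}$ satisfies $|S|\leq2^{t(1+\lfloor m/2\rfloor)}$.
\end{lemma}
\begin{proof}
Fix $w\in K^t$. Up to a term independent of $v$, the derivative $f(v+w)+f(v)$ equals
\[
\trace\big((v^{(2)})^\top Aw+(w^{(2)})^\top Av\big)
=\trace\Big((v^{(2)})^\top\big(Aw+(A^{(2)})^\top w^{(4)}\big)\Big),
\]
where we squared the second summand under the trace. Therefore, in
\[
S^2=\sum_{w}\sum_{v}(-1)^{f(v+w)+f(v)},
\]
the inner sum is $\pm2^{mt}$ if $(A^{(2)})^\top w^{(4)}=Aw$, and zero otherwise. As $(A^{(2)})^\top$ is invertible, Lemma~\ref{lem:count} leaves at most $\kappa^t$ such $w$, with $\kappa=2$ for odd $m$ and $\kappa=4$ for even $m$. In both cases, $S^2\leq(2^m\kappa)^t=4^{t(1+\lfloor m/2\rfloor)}$.
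\end{proof}

\begin{theorem}\label{thm:lin}
If $m$ is a multiple of $3$ and $u\in\F_{2^m}$ is not a 7-th power, then $\Lin(C_u)\leq8^{1+\lfloor m/2\rfloor}$.
\end{theorem}
\begin{proof}
Fix $\eta=(a,b,c)$ and $\omega=(\alpha,\beta,\gamma)\neq0$, and put $W=\widehat{C_u}(\eta,\omega)$. For $v=(x,y,z)$, we have
\[
\omega^\top C_u(v)=x^2(\alpha x+u\gamma y)+y^2(\beta y+u\alpha z)+z^2(u\beta x+\gamma z)=(v^{(2)})^\top Mv .
\]

\paragraph{Case $\alpha\beta\gamma\neq0$.}
The matrix $M$ is invertible, so the claim is Lemma~\ref{lem:sum} with $t=3$.

\paragraph{Case $\beta\neq0$, $\gamma=0$.}
Collecting the terms that involve $z$ gives
\[
W=\sum_{x,y\in K}(-1)^{\trace(\alpha x^3+\beta y^3+ax+by)}\sum_{z\in K}(-1)^{\trace(z^2(u\beta x+u^2\alpha^2y^4+c^2))} .
\]
Put $s=y^4$. The inner sum is $2^m$ if $x=u\alpha^2\beta^{-1}s+c^2(u\beta)^{-1}$, and zero otherwise. We substitute this value of $x$ and use $\trace(\beta y^3)=\trace(\beta^4s^3)$. All terms other than those in $s^3$ are affine in $s$, so
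\[
W=2^m\sum_{s\in K}(-1)^{\trace(\theta s^3)+\ell(s)},\qquad \theta=u^3\alpha^7\beta^{-3}+\beta^4,
\]
for some affine $\ell$. Since $\beta\neq0$ and $u^3$ is not a 7-th power, we have $\theta\neq0$. Lemma~\ref{lem:sum} with $t=1$ now gives $|W|\leq2^m\cdot2^{1+\lfloor m/2\rfloor}\leq8^{1+\lfloor m/2\rfloor}$.
\end{proof}

\section{Conclusion and Open Problems}
Both bounds of~\cite{BCLP} follow from the determinant~\eqref{eq:M} and one counting lemma, and the base $8=2^3$ in each of them reflects the three variables. The proof also separates the roles of the hypotheses. For directions and masks with $\alpha\beta\gamma\neq0$, the bounds hold for every $m$ and every $u$ with $u^3\neq1$; the condition on 7-th powers is needed only when $\alpha\beta\gamma=0$.

Lemma~\ref{lem:count} gives only an upper bound, so our argument does not explain why $C_u$ is APN for $m=3$. It would be interesting to know whether the same matrix description leads to an equally short proof of the theorem of~\cite{BT} that this property fails for large $m$.

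\end{document}
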